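\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}[1][Proof]{\medbreak \noindent {\bf #1~---}}{\hfill $\square$ \medbreak}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gD}{\mathfrak D}
\newcommand{\gN}{\mathfrak N}
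\newcommand{\gF}{\mathfrak F}
\newcommand{\wh}{\widehat}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\title{\bfseries Descent of the covers of Shimura curves $\XX_0(\gN) \to \XX(1)$, with new equations for the cubic field of discriminant~$13^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\footnotesize {\bfseries Summary ---} We give a necessary and sufficient condition for the canonical model of $\XX_0(\gN)\to\XX(1)$ to descend from a totally real field $K$ to a given subfield, for every $K$, every discriminant and every level. The complex cover is defined over its field of moduli if the degree or the narrow class number of $K$ is odd, but infinitely many Shimura curves with field of moduli $\QQ$ have no model over $\QQ$. For the cubic field of discriminant $13^2$, we find the uniformizing differential equation of $\XX(1)$ and the degree $14$ cover $\XX_0(\gp_{13})\to\XX(1)$.
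\end{quote}

\section*{Introduction}

In~\cite{Hallouin}, Hallouin studies the Shimura curves attached to the cyclic cubic field of discriminant $13^2$. He proves that the canonical model of $\XX_0(2)\to\XX(1)$ descends to $\QQ$ together with its elliptic points, and he computes it, which solves a problem of Elkies~\cite{Elkies}. We extend both the descent and the computation.

Doi and Naganuma~\cite{DN} determined the Galois conjugates of a Shimura curve. This gives information on fields of moduli, but it does not provide a model. Descent to $\QQ$ was obtained for triangle groups by Elkies and Voight~\cite{SCC,Voight}. Like Hallouin's proof, these cases depend on a rigidity special to the curves at hand. Demb\'el\'e~\cite{Dembele} treated a curve over $\QQ(\zeta_{32})^+$ by the marked point method of Sijsling and Voight~\cite{SV}. In the opposite direction, Ballet, Pieltant, Rambaud and Sijsling~\cite[\S3.6]{BPRS} found three canonical models of genus one which do not descend to $\QQ$.

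Our main result, Theorem~\ref{t_main}, decides the descent of the canonical cover, with its elliptic points, in all cases. Besides Galois invariance of the data there are exactly two obstructions. One comes from the Hilbert class field and the other from the primes dividing the discriminant. Neither depends on the level. The proof computes the extension class of a group of semilinear automorphisms of $\XX(1)$ (see~\S\ref{s_descent}). The study of such automorphisms of the whole tower, and their link with the Weil group, go back to Shimura~\cite{ShimuraII}; see also~\cite{MS}.

In~\S\ref{s_moduli} we allow models other than the canonical one. The field of moduli is then a field of definition whenever the degree or the narrow class number is odd, and we show by examples over $\QQ(\sqrt3)$ that this fails in general. In~\S\ref{s_13} we return to Hallouin's field. We use his equations to find the accessory parameter of $\XX(1)$, and we give the cover of level $\gp_{13}$ over $\QQ$, with its involution.

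\section{The covers of Shimura curves $\XX_0(\gN)\to\XX(1)$}\label{s_curves}

Let $K\subset\RR$ be a totally real number field, $K\ne\QQ$, with ring of integers $\ZZ_K$. We write $\Cl$ and $\Cl^+$ for its class group and narrow class group, and $H\subset H^+$ for the corresponding class fields. Let $B$ be a quaternion algebra over $K$ of discriminant $\gD$, split at the given real place and ramified at the other real places. A hat denotes the finite adelic completion, and $B_\gD=\prod_{\gp\mid\gD}B_\gp$. Fix a maximal order $\OO$, and identify the prime-to-$\gD$ part of $\wh\OO$ with $M_2(\wh\ZZ_K^\gD)$.

For a compact open subgroup $U\subset\wh B^*$, let $\XX_U$ be the canonical model over $K$ of
$$
B^*\backslash\bigl((\CC\setminus\RR)\times\wh B^*\bigr)/U.
$$

\medbreak
{\bfseries\noindent Known results.}
We use the following two facts. The first is due to Shimura~\cite{Shimura,ShimuraII}; see~\cite[\S1]{Carayol}. The second is the conjugation theorem~\cite{DN,Milne}, in the form of~\cite[\S3.1]{YZZ}.

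\begin{theo}\label{t_known}
\begin{enumerate}
\item The curves $\XX_U$ are smooth, projective and irreducible over $K$. Let $\gF$ be the union of their function fields, and $\overline{K^*}$ the closure of $K^*$ in $\wh K^*$. Right translations define a faithful $K$-linear action of $\wh B^*/\overline{K^*}$ on $\gF$, and $\gF/K(\XX_U)$ is Galois with group the image of $U$. The field of constants of $\XX_U$ is the class field of $K^*_+\nrd(U)$, and $b\in\wh B^*$ acts on it by the Artin symbol of $\nrd(b)$, suitably normalized.
\item For $\iota:K\hookrightarrow\RR$, let $B(\iota)$ be the algebra of discriminant $\gD$ whose only split real place is $\iota$. Through an identification $\wh{B(\iota)}\simeq\wh B$, the tower $(\XX_U)$ with its action is also the canonical model attached to $B(\iota)$ and $\iota$. Canonical models are unique up to equivariant isomorphism.
\end{enumerate}
\end{theo}

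For an ideal $\gN$ prime to $\gD$, let $U_0(\gN)\subset\wh\OO^*$ consist of the elements that are upper triangular modulo $\gN$. The groups $U_0(\gN)\subset\wh\OO^*$ define the \emph{canonical cover}
$$
\pi_\gN:\XX_0(\gN)\longrightarrow\XX(1).
$$
Both curves have field of constants $H^+$. Let $\HH$ be the upper half-plane. The components containing the image of $\HH\times\{1\}$ define an embedding $H^+\subset\CC$, and they form the \emph{complex cover}
$$
\YY_0(\gN)=\Gamma_0(\gN)\backslash\HH\longrightarrow\YY(1)=\Gamma(1)\backslash\HH .
$$
Here $\Gamma(1)\subset PSL_2(\RR)$ is the image of the units of $\OO$ of positive norm. If $\Cl^+$ is trivial, these are the usual curves defined by units of norm one, as in~\cite{Hallouin}.

The order of an elliptic point of $\XX(1)$ is its ramification index in $\gF$. \emph{Isomorphisms and models are always required to respect the elliptic points and their orders.} This is the kind of descent proved in~\cite{Hallouin}. The requirement is empty if there are no elliptic points.

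\medbreak
{\bfseries\noindent Automorphisms.}
Let $\II$ be the group of fractional ideals of $K$ and $\mathcal P$ the subgroup of principal ones. The normalizer of $\wh\OO$ is $\wh K^*B_\gD^*\wh\OO^*$. Its quotient by $\wh\OO^*$ is the group $\JJ\supset\II$ of two-sided ideals of $\OO$. It is free abelian on the primes $\gp\nmid\gD$ and on ideals $\gP$ with $\gP^2=\gp$, one for each $\gp\mid\gD$. The finite abelian group
$$
W=\JJ/\mathcal P\ \supset\ \Cl
$$
acts on $\XX(1)$ over $K$. It acts on $H^+$ through $\nrd:W\to\Cl^+$.

\begin{prop}\label{p_rigid}
\begin{enumerate}
\item Let $\iota:K\hookrightarrow\RR$. If a connected component of the cover $\pi_\gN\otimes_{K,\iota}\CC$ is isomorphic to one of $\pi_\gN\otimes_K\CC$, then $\iota$ is an automorphism of $K$ which stabilizes $\gD$ and $\gN$.
\item Every isomorphism between two components of $\XX(1)\otimes_K\CC$ is induced by a unique element of $W$. In particular $\Aut_K\XX(1)=W$.
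\end{enumerate}
\end{prop}

\begin{proof}
We first recover the arithmetic data from the groups $\Gamma_0(\gN)\subset\Gamma(1)$. The invariant trace field and the invariant quaternion algebra of any subgroup of finite index are $K\subset\RR$ and $B\subset M_2(\RR)$; see~\cite[Ch.~8]{MR}. Let $\gp\nmid\gD$, and consider the tree of maximal orders of $B_\gp$. By strong approximation, $\Gamma(1)$ is transitive on each sphere centered at $\OO_\gp$. So this is its only fixed vertex, and $\Gamma(1)$ determines $\OO$. The group $\Gamma_0(\gN)$ fixes a vertex at distance $v_\gp(\gN)$, and its closure contains the image of the stabilizer of that vertex in $SL_2(\ZZ_{K,\gp})$. The spheres have strictly increasing cardinalities, so it fixes no vertex further away. Thus the two groups determine $\gN$. By Theorem~\ref{t_known}, the same applies to every component and every $\iota$.

An isomorphism as in~1 lifts to an element of $PSL_2(\RR)$ conjugating one pair of groups to the other. Hence $\iota(K)=K$, and we get a ring isomorphism $B(\iota)\to B$ which extends $\iota$ and matches the two pairs. This proves~1.

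In~2, let the components be the images of $\HH\times\{b_1\}$ and $\HH\times\{b_2\}$. A lift of the isomorphism to $\HH$ normalizes $B$. By the Skolem--Noether theorem it is given by some $\beta\in B^*$. This element conjugates $b_1\wh\OO b_1^{-1}$ to $b_2\wh\OO b_2^{-1}$, so $n=b_1^{-1}\beta^{-1}b_2$ normalizes $\wh\OO$. The isomorphism is
$$
[\tau,b_1]\longmapsto[\beta\tau,b_2]=[\tau,b_1n].
$$
If it is the identity, choose $\tau$ fixed by no non-central element of $B^*$; this gives $n\in K^*\wh\OO^*$, whence uniqueness. Finally, two $K$-automorphisms of the irreducible curve $\XX(1)$ which agree on one geometric component are equal.
\end{proof}

\section{Descent of the canonical model}\label{s_descent}

We say that $\pi_\gN$ \emph{descends} to a subfield $k\subset K$ if it is $K$-isomorphic to the base change of a cover of $k$-curves, elliptic points included.

Suppose that $K/k$ is Galois with group $G$. For a prime $\gp$ of $K$, let $G_\gp$, $e_\gp$ and $f_\gp$ be its decomposition group, ramification index and residue degree in $K/k$. Let
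$$
\chi_\gp:G_\gp\longrightarrow\QQ/\ZZ
$$
be the unramified character sending the Frobenius to $1/f_\gp$. Shapiro's lemma and the connecting isomorphism $\delta:\Hom(G_\gp,\QQ/\ZZ)\to H^2(G_\gp,\ZZ)$ give
\begin{equation}\label{e_shapiro}
H^2(G,\II)=\bigoplus_{\gp \bmod G}\Hom(G_\gp,\QQ/\ZZ).
\end{equation}
For a character $\psi$ of $G_\gp$, we denote its image in $H^2(G,\Cl)$ by $\langle\psi,\gp\rangle$. Explicitly, this is the corestriction of $\delta\psi\cup[\gp]$.

\begin{theo}\label{t_main}
The cover $\XX_0(\gN)\to\XX(1)$ descends to a subfield $k\subset K$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] The extension $K/k$ is Galois, and its group $G$ stabilizes $\gD$ and $\gN$.
\item[(b)] The surjection $\Gal(H/k)\to G$ splits.
\item[(c)] For $\gp$ in a set $\Sigma$ of representatives of the $G$-orbits of primes dividing $\gD$, there are characters $\psi_\gp:G_\gp\to\QQ/\ZZ$ such that
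$$
2\psi_\gp=\chi_\gp\quad(\gp\in\Sigma),\qquad
\sum_{\gp\in\Sigma}\langle\psi_\gp,\gp\rangle=0\ \text{ in }H^2(G,\Cl).
$$
\end{enumerate}
In that case, all the curves $\XX_U$ with $U=\OO_\gD^*\times U'$, where $U'\subset GL_2(\wh\ZZ_K^\gD)$ is an open $G$-stable subgroup containing the scalars, descend to $k$ compatibly with their projections. The Atkin--Lehner automorphism $w_\gN$ of $\XX_0(\gN)$ is defined over $k$ on these models.
\end{theo}

Let $G$ be any group of automorphisms of $K$ stabilizing $\gD$, and $k=K^G$. Let $\GG$ be the group of automorphisms of the field $K(\XX(1))$ which respect the elliptic points and restrict on $K$ to an element of $G$. Let $\rho\in H^2(G,\Cl)$ be the image of the fundamental class of $K/k$. By the Shafarevich--Weil theorem~\cite[Ch.~XV]{AT}, it is the class of the extension $\Gal(H/k)$. So (b) means that $\rho=0$.

The group $H^2(G,\JJ)$ has the same description~\eqref{e_shapiro} as $H^2(G,\II)$, with $\gP$ in place of $\gp$ for $\gp\mid\gD$. Let $\xi\in H^2(G,\JJ)$ have component $\chi_\gp$ for $\gp\in\Sigma$, and $0$ elsewhere.

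\begin{prop}\label{p_class}
There is an exact sequence $1\to W\to\GG\to G\to1$. Its class in $H^2(G,W)$ is the sum of the images of $\xi$ and of $m\rho$, for some integer $m$.
\end{prop}

\begin{proof}
The kernel is $W$ by Proposition~\ref{p_rigid}. We construct lifts of the elements of $G$ and compute their cocycle.

\smallskip
\emph{Step 1: a local extension.} Let $\gp\in\Sigma$ lie over the prime $p$ of $k$, and put $n=|G_\gp|$, $r=[G:G_\gp]$. Let $A$ be the central division algebra of degree $2n$ over $k_p$ in which conjugation by a uniformizer induces the Frobenius on the residue field. The field $K_\gp$ embeds in $A$. Its centralizer is a quaternion division algebra over $K_\gp$, which we identify with $B_\gp$.

Embed $K\otimes_kk_p\simeq K_\gp^r$ diagonally in $M_r(A)$. Its centralizer is then $\prod_{\gq\mid p}B_\gq$. Let $E_p$ be the group of elements of $GL_r(A)$ which normalize $K\otimes_kk_p$ and act on it by an element of $G$. By Skolem--Noether in $A$, every element of $G$ is induced by a monomial matrix. So $E_p$ is an extension of $G$ by $\prod_{\gq\mid p}B_\gq^*$.

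We claim that $E_p/\prod_{\gq\mid p}\OO_\gq^*$ has class $\chi_\gp$. Under Shapiro's isomorphism it becomes the extension
$$
1\longrightarrow\gP^\ZZ\longrightarrow N_{A^*}(K_\gp)/\OO_\gp^*\longrightarrow G_\gp\longrightarrow1 .
$$
Let $v:A^*\to\ZZ$ be the normalized valuation. Then $v(\gP)=2n/2e_\gp=f_\gp$, and $d\in A^*$ acts on the residue field by the $v(d)$-th power of the Frobenius. Thus $v/f_\gp$ is a homomorphism from the middle group to $\QQ$ which sends $\gP$ to $1$ and induces $\chi_\gp$ on $G_\gp$. The extension is therefore the pull-back of $\QQ\to\QQ/\ZZ$ by $\chi_\gp$, as claimed.

\smallskip
\emph{Step 2: lifting to the tower.} The fiber product over $G$ of the groups $E_p$ and of $GL_2(\wh K^\gD)\rtimes G$ is an extension of $G$ by $\wh B^*$. In it, choose an element $\varepsilon_\sigma$ above each $\sigma\in G$, with last component $(1,\sigma)$. Conjugation by $\varepsilon_\sigma$ defines a continuous $\sigma$-semilinear automorphism $\alpha_\sigma$ of $\wh B$. It preserves $\wh\OO$, and away from $\gD$ it acts by $\sigma$ on the matrix entries. Put
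$$
c(\sigma,\tau)=\varepsilon_\sigma\varepsilon_\tau\varepsilon_{\sigma\tau}^{-1}\in B_\gD^* .
$$
By Step~1, the image of $c$ in $\JJ$ is a cocycle of class $\xi$.

Twist the $K$-structure of the tower by $\sigma$, and the action of $\wh B^*$ by $\alpha_\sigma$. By transport of structure we obtain the canonical model attached to a conjugate of $B$. Since $\sigma\gD=\gD$, this conjugate is one of the algebras $B(\iota)$. By Theorem~\ref{t_known}, the twisted tower is equivariantly isomorphic to the original one. In other words, there is an automorphism $a_\sigma$ of $\gF$ with
$$
a_\sigma|_K=\sigma,\qquad a_\sigma\,b\,a_\sigma^{-1}=\alpha_\sigma(b)\quad(b\in\wh B^*).
$$
It preserves $K(\XX(1))$ and the ramification indices in $\gF$. So it gives an element of $\GG$ above $\sigma$, and the sequence is exact.

Define $z(\sigma,\tau)\in\Aut_K\gF$ by
\begin{equation}\label{e_cocycle}
a_\sigma a_\tau=z(\sigma,\tau)\,c(\sigma,\tau)\,a_{\sigma\tau}.
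\end{equation}
It commutes with $\wh B^*$, so it acts on $\XX(1)$, necessarily by an element of $W$. As $\gF/K(\XX(1))$ is Galois with group the image of $\wh\OO^*$, it follows that $z(\sigma,\tau)\in\wh B^*/\overline{K^*}$. Being central, it lies in $Z=\wh K^*/\overline{K^*}$. Comparing associativity for the $a_\sigma$ and for the $\varepsilon_\sigma$ shows that $z$ is a $2$-cocycle with values in $Z$.

\smallskip
\emph{Step 3: the central term.} The group $\wh K^*/K^*$ is the quotient of the id\`ele class group $C_K$ by $(K\otimes_\QQ\RR)^*$. The latter is an induced $G$-module, because $K$ is totally real. By Chevalley's theorem~\cite{Chevalley}, the closure of $\ZZ_K^*$ in $\wh K^*$ is its profinite completion. Hence $\overline{K^*}/K^*\simeq(\wh\ZZ/\ZZ)^{[K:\QQ]-1}$, which is uniquely divisible. Both modules are cohomologically trivial, so
$$
H^2(G,Z)\simeq H^2(G,C_K).
$$
This group is generated by the fundamental class. The image of $z$ in $H^2(G,\Cl)$ is therefore a multiple of $\rho$, and~\eqref{e_cocycle} gives the result.
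\end{proof}

We shall not need the value of $m$, because any descent forces $\rho$ to vanish.

\begin{proof}[Proof of Theorem~\ref{t_main}]
Suppose that $\pi_\gN$ descends to $k$. All the $k$-embeddings of $K$ in $\RR$ give isomorphic covers over $\CC$, so (a) follows from Proposition~\ref{p_rigid}. The model of $\XX(1)$ gives a homomorphic section $G\to\GG$. Restricting it to the subfield $H$ of the constants, we get (b).

Now $\rho=0$, and Proposition~\ref{p_class} shows that $\xi$ has trivial image in $H^2(G,W)$. Thus $\xi$ comes from a class in $H^2(G,\mathcal P)$. Let $(\psi_\gp)$ be the image of that class in $H^2(G,\II)$. It maps to $0$ in $H^2(G,\Cl)$ and to $\xi$ in $H^2(G,\JJ)$. The map $H^2(G,\II)\to H^2(G,\JJ)$ is multiplication by $2$ on the summands with $\gp\mid\gD$, and the identity on the others. This gives (c).

Conversely, assume (a), (b) and (c). The class $(\psi_\gp)$ maps to $\xi$, and to $0$ in $H^2(G,\Cl)$. So $\xi$ has trivial image in $H^2(G,W)$. Since $\rho=0$ as well, $\GG\to G$ has a section.

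Let $\mathcal A\subset\Aut\gF$ be generated by $\wh K^*B_\gD^*$ and the $a_\sigma$. It surjects onto $\GG$. By~\eqref{e_cocycle}, the kernel is the image of $\wh\ZZ_K^*\OO_\gD^*$. Every group $U$ in the statement contains $\wh\ZZ_K^*\OO_\gD^*$, and its image is normalized by $\mathcal A$. Hence $\GG$ acts compatibly on all these curves $\XX_U$. The section is then a Galois descent datum on all of them, and it is effective since they are projective.

Finally, $w_\gN$ is given at the primes dividing $\gN$ by the matrix $\left(\begin{smallmatrix}0&1\\ \nu&0\end{smallmatrix}\right)$, where $\nu$ generates $\gN$. This matrix commutes with $\wh K^*B_\gD^*$, and $\alpha_\sigma$ multiplies it by a diagonal element of $U_0(\gN)$. So $w_\gN$ commutes with $\GG$ and descends.
\end{proof}

In most cases the criterion simplifies.

\begin{cor}\label{c_simple}
Assume condition (a).
\begin{enumerate}
\item If $f_\gp$ is odd for all $\gp\mid\gD$, for instance if $[K:k]$ is odd, then $\pi_\gN$ descends to $k$ if and only if (b) holds.
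\item If some $\gp\mid\gD$ has $f_\gp$ even and $e_\gp$ odd, then $\pi_\gN$ does not descend to $k$.
\item If $K$ has class number one, then $\pi_\gN$ descends to $k$ if and only if $\chi_\gp$ is twice a character of $G_\gp$ for every $\gp\mid\gD$.
\end{enumerate}
\end{cor}

\begin{proof}
Repeat Step~1 with a division algebra of degree $n$ instead of $2n$. This shows that $\chi_\gp\in H^2(G,\II)$ comes from $H^2(G,(K\otimes_kk_p)^*)$. Therefore $\langle\chi_\gp,\gp\rangle$ comes from $H^2(G,C_K)$, and it is a multiple of $\rho$. If $f_\gp$ is odd, take $\psi_\gp=\frac{f_\gp+1}{2}\chi_\gp$. Then (b) implies (c), which proves~1.

Suppose that $2\psi_\gp=\chi_\gp$ and that $e_\gp$ is odd. Then $\psi_\gp$ is trivial on the inertia group, so its order divides $f_\gp$. Its double has order $f_\gp$, so $f_\gp$ is odd. This proves~2, and~3 is immediate.
\end{proof}

Here are some consequences.

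$\bullet$ Condition (b) holds for every cyclic extension $K/\QQ$, by a theorem of Wyman~\cite{Wyman,Gold}. So for every cyclic field of odd degree, whatever its class number, $\pi_\gN$ descends to $\QQ$ exactly when $\gD$ and $\gN$ are Galois stable. The descent in~\cite{Hallouin} is the case of conductor $13$, with $\gD=(1)$ and $\gN=(2)$.

$\bullet$ For a real quadratic field, $\pi_\gN$ descends to $\QQ$ if and only if $\gD$ and $\gN$ are Galois stable and no inert prime divides $\gD$.

$\bullet$ An even residue degree is not always an obstruction. The field $\QQ(\zeta_{15})^+$ is cyclic quartic of class number one, and its prime $\gp$ above $3$ has $e_\gp=f_\gp=2$. For $\gD=\gp$, all the covers of Galois stable level descend to $\QQ$.

\section{Fields of moduli of the complex covers}\label{s_moduli}

We now consider arbitrary models of the connected cover $\YY_0(\gN)\to\YY(1)$. In this section $G$ is the full stabilizer of $\gD$ and $\gN$ in $\Aut K$, and $k=K^G$. Put
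$$
W^0=\ker(\nrd:W\to\Cl^+),\qquad h^*=[\Cl^+:\nrd W].
$$
Thus $h^*$ is the order of the quotient of $\Cl^+$ by the squares and the primes dividing $\gD$. The square of a two-sided ideal is its reduced norm, so $W^0$ is killed by $2$.

\begin{theo}\label{t_moduli}
The field of moduli $M$ of $\YY_0(\gN)\to\YY(1)$ is the subfield of $H^+$ fixed by $\GG$. It has degree $h^*$ over $k$. The cover has a model over $M$ if and only if the homomorphism
\begin{equation}\label{e_lift}
\Gal(\overline\QQ/M)\longrightarrow\Gal(H^+/M)=\GG/W^0
\end{equation}
lifts continuously to $\GG$. This is always the case if $|G|$ is odd or if $|\Cl^+|$ is odd.
\end{theo}

\begin{proof}
Let $\gamma\in\Aut\CC$. If $\gamma$ fixes the isomorphism class of the cover, then $\gamma|_K\in G$ by Proposition~\ref{p_rigid}. So assume that $\gamma|_K\in G$. An element $g\in\GG$ with $g|_{H^+}=\gamma|_{H^+}$ gives a $\gamma$-semilinear automorphism $g\otimes\gamma$ of $\YY(1)$. It extends to the cover, because $\GG$ acts on $\XX_0(\gN)$; the construction of this action in~\S\ref{s_descent} used only (a).

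Every $\gamma$-semilinear automorphism of $\YY(1)$ is of this form, for a unique $g$. Indeed, as $\GG\to G$ is onto, we may assume that $\gamma$ is trivial on $K$. The conjugate of $\YY(1)$ by $\gamma$ is then a component of $\XX(1)\otimes_K\CC$, and Proposition~\ref{p_rigid} applies.

It follows that $M$ is the fixed field of $\GG$ in $H^+$. The image of $\GG$ in $\Gal(H^+/k)$ surjects onto $G$ and meets $\Cl^+$ in $\nrd W$, so $[M:k]=h^*$. It also follows that Weil descent data on $\YY(1)$ relative to $\overline\QQ/M$ are the continuous lifts of~\eqref{e_lift}, and that each of them extends to the cover. Every model over $M$ gives such a datum: the automorphism group is finite, so an isomorphism with $\YY(1)$ is defined over $\overline\QQ$. The obstruction to lifting lies in $H^2(M,W^0)$.

\smallskip
\emph{Suppose that $|G|$ is odd.} The fixed field $M'$ of $W$ in $H^+$ has odd degree $|G|$ over $M$. So it suffices to show that the obstruction vanishes over $M'$. There we have to lift $\Gal(\overline\QQ/M')\to W/W^0$ to the abelian group $W$. The obstruction lies in a sum of copies of $\Br(M')[2]$, and can therefore be tested locally. At a finite place the homomorphism is unramified, so it lifts. At a real place, complex conjugation maps to an element of $\Cl^+$ which is trivial in $\Cl$. If $w\in W$ lifts this element, then $w^2$ is the class of $\nrd(w)$ in $\Cl$, so $w^2=1$. Thus there is a local lift here too.

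\smallskip
\emph{Suppose that $|\Cl^+|$ is odd.} Then $\Cl^+=\Cl$, $M=k$ and $W=\Cl\times W^0$. Hence $\GG$ is the fiber product of $\GG/W^0$ and $\GG/\Cl$ over $G$, and it suffices to lift $\Gal(\overline\QQ/k)\to G$ to $\GG/\Cl$. By Proposition~\ref{p_class}, the class of this extension is the image of $\xi$ in $H^2(G,\JJ/\II)$. By Shapiro's lemma the obstruction has one component for each $\gp\in\Sigma$, namely the cyclic algebra
$$
\delta\chi_\gp\cup(-1)\in\Br(L)[2],\qquad L=K^{G_\gp}.
$$
It is split if $-1$ is a norm from $K$ to $L$.

Since $\Cl^+=\Cl$, the units of $K$ take all signatures. Hence their norms take all signatures of $L$. As $\ZZ_L^*/\ZZ_L^{*2}$ has order $2^{[L:\QQ]}$, it is generated by these norms. So the finite group $\ZZ_L^*/N_{K/L}\ZZ_K^*$ has odd order, and $-1$ is a norm.
\end{proof}

\begin{cor}
Suppose that the degree or the narrow class number of $K$ is odd. Then $\YY_0(\gN)\to\YY(1)$ has a model over $\QQ$ if and only if $K/\QQ$ is Galois, $\gD$ and $\gN$ are Galois stable, and $h^*=1$.
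\end{cor}

For example, take $K=\QQ(\sqrt{13})$ and $\gD=(2)$. The canonical model does not descend to $\QQ$, but one of its twists does. When $|G|$ and $|\Cl^+|$ are both even, we do not reduce the lifting problem~\eqref{e_lift} to a simpler condition. The next result shows that it can be obstructed.

\begin{prop}
Let $K=\QQ(\sqrt3)$, let $p\equiv\pm5\bmod 12$ be a prime, and let $\gD=(1+\sqrt3)(\sqrt3)(p)$. Then $\YY(1)$ has genus $1+(p^2-1)/12$ and no elliptic points. Its field of moduli is $\QQ$, but it has no model over $\QQ$.
\end{prop}

\begin{proof}
The prime $p$ is inert, so $\gD$ has three prime factors and $B$ exists. The fundamental unit $2+\sqrt3=(1+\sqrt3)^2/2$ is totally positive. The group $\Cl$ is trivial, and $\Cl^+$ has order $2$ and is generated by $(\sqrt3)$. Hence $h^*=1$ and $M=\QQ$.

Let $\beta\in\OO^*$ give a non-trivial element of finite order of $\Gamma(1)$. Then $\zeta=\beta/\bar\beta$ is a root of unity different from $1$. If $\zeta\neq-1$, it has order $3$, $4$, $6$ or $12$, and $K(\beta)=K(\sqrt{-1})$. If $\zeta=-1$, then $-\beta^2$ is a totally positive unit, and $K(\beta)$ is $K(\sqrt{-1})$ or $K(\sqrt{-2})$. The prime $(p)$ has residue field $\FF_{p^2}$, so it splits in both fields, and neither embeds in $B$. Thus there are no elliptic points.

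Since $\zeta_K(-1)=1/6$, Shimizu's formula gives covolume $2\pi\cdot\frac16\cdot2(p^2-1)$ for the group of units of norm one. This group has index $2$ in $\Gamma(1)$, which gives the genus.

The character $\chi_{(p)}$ is the non-trivial character of $G=\ZZ/2\ZZ$. By Proposition~\ref{p_class}, the quotient of $\GG$ by the two-sided primes above $2$ and $3$ is cyclic of order $4$. A lift of~\eqref{e_lift} would therefore embed $\QQ(\sqrt3)$ in a cyclic quartic field. This is impossible, because $3$ is not a sum of two rational squares.
\end{proof}

The first example, $p=5$, has genus $3$.

\section{Equations for the cubic field of discriminant $13^2$}\label{s_13}

From now on $K$ is the cyclic cubic field of discriminant $13^2$, and $\gD=(1)$. The groups $\Cl^+$ and $W$ are trivial. So $\XX(1)$ has a unique descent to $\QQ$, and Theorem~\ref{t_main} extends it to all Galois stable levels. Taking for $U'$ the matrices which are scalar modulo $2$, we also get a model over $\QQ$ of the Galois closure $\XX(2)$, as suggested in~\cite[\S2]{Hallouin}.

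We use the following results of~\cite[Proposition~3, \S2 and Corollary~5]{Hallouin}, rewritten in terms of $x=\varphi+4$, $u=21f$ and $v=7g$, where $\varphi,f,g$ are Hallouin's functions. The curve $\XX(1)$ is the $x$-line over $\QQ$. It has an elliptic point of order $3$ at $\infty$, and elliptic points of order $2$ at the roots of the irreducible cubic
$$
P(x)=x^3-13(x+36)^2.
$$
The curve $\XX_0(2)$ is the smooth cubic
$$
\textstyle F(u,v)=u^3-3u^2v-21u^2-\frac{75}{4}uv+120u-\frac{625}{26}v^3+150v-640=0.
$$
The poles of $u$ are the three triple poles of $x$. Its zeros are the three points $Q_i$ which are unramified above the roots of $P$, and $w_2$ fixes each of them. Setting $f=0$ in Hallouin's formula for $\varphi$ and reducing modulo $F(0,v)$ gives
\begin{equation}\label{e_xQ}
36x=25v^2-320v+52\qquad\text{at }Q_1,Q_2,Q_3.
\end{equation}

\medbreak
{\bfseries\noindent The uniformizing equation.}
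With four elliptic points, the local exponents leave one parameter undetermined. We find it from the invariance under $w_2$, by the method of Elkies~\cite{SCC}.

\begin{prop}\label{p_lame}
The inverse of the uniformization $x:\HH\to\PP^1(\CC)$ is a ratio of two solutions of
$$
P(x)\,y''+\frac12P'(x)\,y'+\frac{5x}{144}\,y=0.
$$
\end{prop}

\begin{proof}
Normalize the exponents to be $0,\frac12$ at the roots of $P$, and hence $\frac1{12},\frac5{12}$ at infinity. The equation then has the stated form with $5x+\beta$ in place of $5x$. We must show that $\beta=0$.

Let $z$ be a flat coordinate on $\XX_0(2)$ with $u_z=F_v$ and $v_z=-F_u$. Comparing divisors gives $x_z^2/P(x)=\kappa/u$ for a constant $\kappa\ne0$. The equation pulls back to
$$
u\,y_{zz}+\frac12u_z\,y_z+\frac{\kappa(5x+\beta)}{144}\,y=0.
$$
So the Schwarzian derivative of the coordinate $\tau\in\HH$ satisfies
$$
\frac12\{\tau,z\}=\frac{\kappa(5x+\beta)}{144u}-\frac14\Bigl(\frac{u_z}{u}\Bigr)_z-\frac1{16}\Bigl(\frac{u_z}{u}\Bigr)^2.
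$$
Center $z$ at $Q_i$. Then $w_2$ is $z\mapsto-z$, and it lifts to a homography of $\HH$. Hence $\{\tau,z\}$ is even, and its residue at $z=0$ vanishes. This says that $\kappa(5x+\beta)=9u_{zz}$ at $Q_i$. On the other hand, for $u=0$ we have
$$
u_{zz}=F_{uv}F_v-F_{vv}F_u=-\frac{5625}{104}\,(25v^2-320v+52).
$$
By~\eqref{e_xQ}, $5x+\beta$ agrees with a fixed multiple of $x$ at three distinct values of $x$. Thus $\beta=0$.
\end{proof}

{\bfseries\noindent The cover of level $\gp_{13}$.}
Let $\gp_{13}$ be the prime of $K$ above $13$. It is Galois stable and has norm $13$. Put
\begin{align*}
q&=t^2+5t+13,\\
D&=t^4+13t^3+65t^2+156t+156,\\
S&=8q^3+36q^2t+41qt^2+t^3,\\
N&=t^{13}+39t^{12}+728t^{11}+8606t^{10}+71786t^9+445484t^8\\
&\quad+2112669t^7+7740707t^6+21880430t^5+47059740t^4\\
&\quad+74746334t^3+82888416t^2+57405413t+18707455.
\end{align*}

\begin{theo}
Over $\QQ$, the curve $\XX_0(\gp_{13})$ is the $t$-line, its Atkin--Lehner involution is $t\mapsto13/t$, and the cover $\XX_0(\gp_{13})\to\XX(1)$ is given by
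$$
13\varphi+304=1728\,\frac{N}{qD^3}.
$$
The elliptic points of orders $3$ and $2$ are the roots of $q$ and of $S$ respectively.
\end{theo}

The polynomials $S$ and $D$ were guessed from the expected reductions of CM points and from the classical curve $X_0(13)$. Then $N$ was obtained from Proposition~\ref{p_lame}. The proof does not depend on these guesses.

\begin{proof}
In the coordinate $j=(13\varphi+304)/1728$ on $\XX(1)$ we have
$$
P(x)=\frac{1728^2}{13^3}\,C(j),\qquad C(j)=1728j^3-925j^2+68j-8.
$$
Put $\Delta=qD^3$ and $R=qDN'-(q'D+3qD')N$. Then
$$
S\,R^2=8\Delta^3-68N\Delta^2+925N^2\Delta-1728N^3 .
$$
This is an identity between polynomials of degree $42$ in $\ZZ[t]$, which can be checked by expanding both sides. For the function $j=N/\Delta$ it reads
\begin{equation}\label{e_ode}
\Bigl(\frac{dj}{dt}\Bigr)^2=-\frac{D}{qS}\,C(j).
\end{equation}
The polynomials $q$ and $D$ are irreducible over $\QQ$, the second by Eisenstein's criterion. Neither divides $N$ or $S$. For $D$, compare constant terms. For $q$, use $N\equiv t^{13}\bmod13$ and $S\equiv t^3\bmod q$. So $j$ has degree $14$, with simple poles at the roots of $q$, triple poles at the roots of $D$, and a simple zero at $\infty$.

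Let $t_0$ be any other point, and $e$ the ramification index of $j$ there. We compare orders in~\eqref{e_ode}. If $C(j(t_0))\neq0$, then $e=1$ and $S(t_0)\neq0$. If $C(j(t_0))=0$, then $e=2-\operatorname{ord}_{t_0}S$. Consequently $j$ is the map $\Gamma'\backslash\HH\to\Gamma(1)\backslash\HH$ for a subgroup $\Gamma'$ of index $14$. Its elliptic points are the roots of $q$, of order $3$, and the roots of $S$, of order $2$.

The involution $t\mapsto13/t$ fixes the function $q/t$, so it preserves both sets of roots. It therefore lifts to an element $\gamma\in PSL_2(\RR)$ normalizing $\Gamma'$. As in Proposition~\ref{p_rigid}, $\gamma$ comes from $B^*$. It is not in $\Gamma(1)$, because $j(0)\neq j(\infty)$. Since $W$ is trivial, it does not normalize $\OO$. So $\OO\cap\gamma\OO\gamma^{-1}$ is an Eichler order of some level $\gN\neq(1)$, and $\Gamma'$ is contained in a $\Gamma(1)$-conjugate of $\Gamma_0(\gN)$. The index
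$$
[\Gamma(1):\Gamma_0(\gN)]=N_{K/\QQ}(\gN)\prod_{\gp\mid\gN}\Bigl(1+\frac1{N_{K/\QQ}(\gp)}\Bigr)
$$
must divide $14$. This forces $\gN=\gp_{13}$, and $\Gamma'$ is equal to that conjugate. As $\gamma^2\in\Gamma'$, the element $\gamma$ exchanges the two maximal orders, so it induces the Atkin--Lehner involution.

We have identified the two covers over $\CC$. The isomorphism is unique, because a Borel subgroup of $PSL_2(\FF_{13})$ is its own normalizer. Both covers are defined over $\QQ$, hence so is the isomorphism.
\end{proof}

\end{document}
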